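\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\vx}{\vec{x}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\id}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{{\cal P}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CN}{{\cal N}}
\newcommand{\CS}{{\cal S}}
\newcommand{\CT}{{\cal T}}
\newcommand{\CZ}{{\cal Z}}
\newcommand{\hT}{\widehat T}
\newcommand{\hD}{\widehat{\cal D}}
\newcommand{\al}{\alpha}
\newcommand{\result}[2]{\medskip\noindent\textbf{(#1)} \textit{#2}\par\medskip}

\title{\large\bf Polyakov-Loop Defects on the Torus:\\ the Sum Rule and its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the defects of the Polyakov gauge on the four torus, for every
compact simple gauge group and every 't Hooft twist. Integer charges are
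assigned to the defects of an arbitrary smooth gauge field, and their totals
are shown to be fixed multiples of the instanton number. We then prove the
converse: arbitrary closed sets, with finitely many charges obeying this sum
rule, are the defects of a smooth field, provided that no point is of all
types at once. The fields with the given defects are dense in the instanton
sector, in the Sobolev norm $H^1$, if and only if the sets have zero capacity.
Points and loops have this property. Prescribing their positions and charges
therefore does not raise the infimum of the action. The Sobolev exponent $2$
cannot be increased.
\end{abstract}

\section{Introduction}

In the dual superconductor picture, quarks are confined because magnetic
monopoles condense \cite{mandel}. Pure Yang-Mills theory has no elementary
Higgs field, so these monopoles must first be defined. Following 't Hooft
\cite{abelian}, one diagonalises an operator in the adjoint representation and
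looks for the places where its eigenvalues collide. At finite temperature a
natural choice is the untraced Polyakov loop $\CP(\vx)$, whose trace is the
order parameter of confinement. This leads to the Polyakov gauge, in which
$A_0$ is static and diagonal. The places where the eigenvalues collide are
called defects, and their positions are gauge invariant.

Ford, Mitreuter, Tok, Wipf and Pawlowski \cite{fmtwp} carried out this gauge
fixing for $SU(2)$ on the four torus. They showed that, if there are no walls,
the instanton number $q$ is the total magnetic charge of the defects with
$\CP=\id$ (see also \cite{reinhardt,jahn}). Walls were included in
\cite{quandt}. The most general results known to us are those of Ford, Tok and
Wipf. In \cite{ftw} they derive the sum rule for all simple groups, assuming
that there are no walls, no twists, and that the centraliser of $\CP$ is
uniform inside each defect. They work out the effect of twists for $SU(3)$. In
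\cite{ftw2} they allow walls for untwisted $SU(N)$, still with uniform
centralisers. The $SU(N)$ formula reappeared in the theory of periodically
driven systems \cite{nathan}. There Gomi and Tauber \cite{gomi} proved it for
defects which are submanifolds, on which either just two eigenvalues agree or
the matrix is the identity.

These results are necessary conditions. They do not tell us which arrangements
of defects occur, or how much action an arrangement requires. The second
question matters if the defects are to serve as collective coordinates whose
energy is balanced against their entropy, as suggested in \cite{fmtwp}. The
known examples point both ways. Calorons consist of monopoles which carry
definite shares of the action \cite{caloron}. On the other hand Jahn and Lenz
\cite{jahn} observed that $SU(2)$ fields with defects of only one type can
have arbitrarily small action.

In this paper we settle the first question for all fields with finitely many
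defects, and the second for all defects of zero capacity. The gauge group and
the twist are arbitrary. We begin by freeing the sum rule from all assumptions
on the defects (result A). This step is a reduction to the case treated in
\cite{ftw}. Our main results, which to our knowledge are new even for $SU(2)$,
go in the opposite direction. The sum rule is the only constraint on the
charges (result B). Moreover, \emph{every} gauge field, for example an exact
instanton, can be given \emph{any} allowed arrangement of point and loop
defects by an arbitrarily small $H^1$ deformation of $A_0$ alone (result C).
We determine exactly which defect sets have this property, and show that none
has it for a larger Sobolev exponent (result D).

The tools are standard: transversality, Hopf's extension theorem and
logarithmic cut-offs. The removal of pairs of singularities along arcs is
borrowed from the theory of sphere-valued maps \cite{bcl,bethuel}. For unit
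vector fields a pair costs $8\pi$ times its length \cite{bcl}. Here the cost
vanishes, because the relevant Higgs field may be made small along the arc.
The device of enlarging a zero set by multiplication with a function is
familiar from fixed point theory \cite{robbins}.

The paper is arranged as follows. Section 2 fixes our boundary conditions and
shows how to deform the Polyakov loop. In section 3 we define the charges and
derive the sum rule. In section 4 we state the converse and prove it for
charged point defects, and in section 5 we pass to extended defects. The
consequences for the action are drawn in section 6. Two appendices contain the
group theory and some technical arguments.

\section{Gauge fields on $T^4$}

Let $G$ be compact, simple and simply connected, with rank $r$ and centre
$\CZ$. Lie algebra elements are Hermitian, and $\Tr(\al^\vee)^2=2$ for the
coroot of a long root. The torus has orthogonal periods $b_\mu$ of lengths
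$L_\mu$, and $\beta=L_0$. Gauge fields are smooth on $\R^4$ and satisfy
\cite{twist}
\begin{equation}\label{bc}
A(x+b_\mu)=U_\mu^{-1}AU_\mu+iU_\mu^{-1}dU_\mu,\qquad
U_\mu(x)U_\nu(x+b_\mu)=z_{\mu\nu}U_\nu(x)U_\mu(x+b_\nu),
\end{equation}
with twists $z_{\mu\nu}\in\CZ$. Bundles over $S^1\times\R^3$ are trivial, so we
may take $U_0=\id$. We fix the $U_\mu$ once and for all and call the set of
fields obeying \eqref{bc} a \emph{sector}. The instanton number and the action
are
\begin{equation}
q=\frac1{32\pi^2}\int_{T^4}\epsilon_{\mu\nu\rho\sigma}\Tr F_{\mu\nu}F_{\rho\sigma},
\qquad S=\frac12\int_{T^4}\Tr F_{\mu\nu}F_{\mu\nu}\ \ge\ 8\pi^2|q|.
\end{equation}
The number $q$ is constant in a sector, and may be fractional if there are
twists.

Define $\CP(x^0,\vx)$ by $\partial_0\CP=iA_0\CP$ and $\CP(0,\vx)=\id$. The
Polyakov loop is $\CP(\vx)=\CP(\beta,\vx)$. From \eqref{bc} one has
$\CP(x^0,\vx+b_i)=U_i^{-1}(x^0,\vx)\CP(x^0,\vx)U_i(0,\vx)$, and hence
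\begin{equation}\label{per}
\CP(\vx+b_i)=z_i\,u_i^{-1}\CP(\vx)\,u_i,\qquad
u_i(\vx)=U_i(0,\vx),\quad z_i=z_{0i}^{-1}.
\end{equation}
Without twists one can choose $u_i=\id$. Then $\CP$ maps $T^3$ to $G$, and $q$
is its winding number \cite{fmtwp,ftw},
\begin{equation}\label{wind}
q=\frac1{24\pi^2}\int_{T^3}\Tr(\CP^{-1}d\CP)^3 .
\end{equation}
We take \eqref{wind} to fix the overall sign of $q$.

We measure deformations in the $H^1$ norm,
$\|X\|^2=\int(|X|^2+|\partial X|^2)$, where the integral extends over a
periodicity cell of $T^4$ or $T^3$ as appropriate. All our deformations have
the following form. Let $\Psi_1,\dots,\Psi_l$ be smooth Lie algebra valued
functions with
\begin{equation}\label{psiper}
\Psi_j(\vx+b_i)=u_i^{-1}\Psi_j(\vx)\,u_i .
\end{equation}
Choose bump functions $\chi_j(x^0)$ of unit integral with disjoint supports in
$(0,\beta)$, each earlier than its predecessor. For $0\le x^0\le\beta$ put
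\begin{equation}\label{move}
A_0'=A_0+\CP(x^0,\vx)\Big(\sum_j\chi_j(x^0)\Psi_j(\vx)\Big)\CP^{-1}(x^0,\vx),
\qquad A_i'=A_i,
\end{equation}
and continue periodically in time. The field $A'$ is smooth and obeys
\eqref{bc}. Writing $\CP'(x^0,\vx)=\CP(x^0,\vx)\,g$ we find
$\partial_0g=i\sum_j\chi_j\Psi_j\,g$. Therefore
\begin{equation}\label{est}
\CP'(\vx)=\CP(\vx)\,e^{i\Psi_1}\cdots e^{i\Psi_l},\qquad
\|A'-A\|\le C\sum_j\|\Psi_j\|,
\end{equation}
where $C$ depends on $A$ and the $\chi_j$ but not on the $\Psi_j$.

We say that $A$ can be \emph{approximated} by fields with some property if
there are such fields $A'$ in its sector with $A_i'=A_i$ and $\|A'-A\|$
arbitrarily small. Finitely many approximations may be performed one after
the other. The constants in each step may depend on the outcome of the
previous ones.

\section{Defects and the instanton number}

Let $\al_1,\dots,\al_r$ be the simple roots and $\al_0$ the lowest root. The
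positive integers $n_a$ and $n_a^\vee$ are defined by
$\sum_an_a\al_a=0=\sum_an_a^\vee\al_a^\vee$ and $n_0=n_0^\vee=1$, and
$g^\vee=\sum_an_a^\vee$ is the dual Coxeter number. For $SU(N)$ all $n_a$ and
$n_a^\vee$ equal one. We diagonalise
\begin{equation}\label{diag}
\CP=We^{2\pi ih}W^{-1},\qquad
h\in\CF=\{h\,|\,s_a(h)\ge0\ \hbox{for}\ a=0,\dots,r\},
\end{equation}
where $h$ is in the Cartan subalgebra and
$s_a(h)=n_a(\al_a(h)+\delta_{a0})$. The alcove $\CF$ is a simplex and the $s_a$
are its barycentric coordinates, so $\sum_as_a=1$. The function $h(\vx)$ is
unique and continuous, and $A_0=2\pi h/\beta$ in the Polyakov gauge. We call
$\CP$ \emph{regular} where all $s_a>0$. There $h$ is smooth, and so is $W$ as a
map to $G/\CT$, with $\CT$ the maximal torus. A point with $s_a=0$ is a defect
point of \emph{type} $a$. It may have several types, but not all of them. For
$SU(2)$ the types $1$ and $0$ mean $\CP=\id$ and $\CP=-\id$.

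The centre permutes the faces of $\CF$ (appendix A). By \eqref{per}, a defect
of type $a$ at $\vx$ reappears at $\vx+b_i$ with type $z_ia$. It is therefore
convenient to record position and type together, as a point of
\begin{equation}
\hT=\big(\R^3\times\{0,\dots,r\}\big)\big/\sim\;,\qquad
(\vx,a)\sim(\vx+b_i,z_ia).
\end{equation}
This is an $(r+1)$-sheeted covering of $T^3$. It has one connected component
$\hT_J$ for each orbit $J$ of the group generated by $z_1,z_2,z_3$ on the set
of types. If all $z_i=\id$, it is simply one copy of $T^3$ for each type. The
function $s(\vx,a)=s_a(h(\vx))$ is well defined on $\hT$, and its zero set
$\hD$ is the \emph{defect set}. A defect is a connected component of $\hD$.

Consider first a ball in $\R^3$ which contains only defects of a single type
$a$. Let $\mathfrak s_a$ be the $su(2)$ subalgebra of the root $\al_a$, with
Pauli matrices chosen so that $\sigma_3=\al_a^\vee$. On the ball we can write
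(appendix A)
\begin{equation}\label{slice}
\CP=V\,e^{2\pi i(h^\parallel+\phi)}\,V^{-1},\qquad
h=h^\parallel+|\phi|\,\al_a^\vee .
\end{equation}
Here $V\in G$, $h^\parallel$ lies in the interior of the face $s_a=0$, and
$\phi=\vec\phi\cdot\vec\sigma\in\mathfrak s_a$ with $|\phi|=|\vec\phi|$. All
three are smooth. The defects are the zeros of the Higgs field $\phi$. We call
a zero with $\det(\partial_i\phi_j)\ne0$ a \emph{simple monopole}, and the sign
of this determinant its charge. The charge is unaffected by gauge
transformations and by multiplication with the centre, since these act on
$\phi$ by isomorphisms of $su(2)$, which are rotations. A field is
\emph{generic} if all its defects are simple monopoles. Every field has
generic perturbations which are arbitrarily small with all derivatives
(appendix B.1).

This allows us to give charges to arbitrary defects. Let $\CN\subset\hT$ be
open, with no point of $\hD$ on its boundary. We define $m(\CN)$ to be the
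total charge in $\CN$ of a small generic perturbation. In appendix B.1 we show
that \emph{$m(\CN)$ does not depend on the perturbation, and is constant under
any deformation of $\CP$ during which no defect touches $\partial\CN$.} If $Y$
is open and closed in $\hD$ we put $m(Y)=m(\CN)$, where $\CN$ is as above with
$\CN\cap\hD=Y$. This integer depends only on $Y$ and is additive, because the
monopoles of a small perturbation lie close to $\hD$.

The integers $m$ determine the usual magnetic charges. On a closed surface
$\CS$ on which $\CP$ is regular, $W$ defines a class $Q(\CS)$ in $H_2(G/\CT)$.
This group is the coroot lattice, the unit sphere of $\mathfrak s_a$
corresponding to $\al_a^\vee$. Up to a conventional sign, $2\pi Q$ is the
Abelian magnetic flux of \cite{fmtwp,ftw}. By \eqref{slice} a small sphere
around a simple monopole of charge $\pm1$ has $Q=\pm\al_a^\vee$. Let $\CS$ bound
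a compact region $B\subset\R^3$. Perturbing $\CP$ and removing small balls
around the monopoles, we obtain
\begin{equation}\label{flux}
Q(\partial B)=\sum_am_a(B)\,\al_a^\vee,
\end{equation}
where $m_a(B)$ is the total charge of type $a$ in $B$. If some type is absent
from $B$, the remaining coroots are independent and $Q$ determines the $m_a$.
Thus $m$ agrees, up to sign conventions, with the integers used in
\cite{ftw,ftw2}. Unlike those, it needs no surrounding surface that avoids the
defects of the other types.

We can now state the sum rule.

\result{A}{For every smooth gauge field and every orbit $J$,
\begin{equation}\label{sum}
m(\hT_J)=q\sum_{a\in J}n_a^\vee .
\end{equation}
In particular the charges of all defects add up to $g^\vee q$.}

By the definition of $m$ we may assume that the field is generic. Suppose
first that there are no twists; this is the case known from \cite{ftw}. Let
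$m_a$ be the total charge of type $a$. The argument for \eqref{flux} applies
to $B=T^3$, which has no boundary, and gives $\sum_am_a\al_a^\vee=0$. The
$r+1$ coroots obey only one linear relation, so $m_a=n_a^\vee m_0$. The integer
$m_0$ is a homotopy invariant of $\CP:T^3\to G$. In appendix B.2 we evaluate it
and find $m_0=q$.

For general twists let $\ell=|\CZ|$, and regard the field as living on the
torus with periods $b_0,\ell b_1,\ell b_2,\ell b_3$. Its twists
$z_{0i}^\ell$ and $z_{ij}^{\ell^2}$ are trivial, and its instanton number is
$\ell^3q$. So the total charge of type $a$ on the enlarged spatial torus is
$n_a^\vee\ell^3q$. For $a\in J$ the map $\vx\mapsto(\vx,a)$ from this torus to
$\hT_J$ is a covering of degree $\ell^3/|J|$. Hence
$m(\hT_J)=|J|\,n_a^\vee q$. Since $n_a^\vee$ is constant on $J$, this is
\eqref{sum}.

As an example take $SU(N)$, with some $z_i$ generating the centre. Then $\hT$
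is connected and \eqref{sum} is the single condition $m(\hT)=Nq$. For $q=1/3$
in $SU(3)$ this permits the lone monopole found in \cite{ftw}.

\section{Gauge fields with prescribed monopoles}

By a \emph{network} we mean a closed set $K\subset\hT$ together with an integer
valued function $M$ on $K$ which vanishes outside a finite set. A gauge field
\emph{has the network} $(K,M)$ if $\hD=K$ and $m(Y)=\sum_YM$ for every $Y$ that
is open and closed in $K$. Every field with finitely many defects has a
network: one places the charge of each defect at any one of its points. We
call a network \emph{admissible} if
\begin{itemize}
\item[(i)] $K$ does not contain all $r+1$ points above any point of $T^3$, and
\item[(ii)] $\sum_{\hT_J}M=q\sum_{a\in J}n_a^\vee$ for every orbit $J$.
\end{itemize}
For untwisted $SU(2)$ this describes two disjoint closed subsets of $T^3$, each
carrying total charge $q$.

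A closed set $K$ has \emph{zero capacity} if there are smooth functions
$0\le\rho\le1$, equal to $1$ near $K$, with $\|\rho\|$ arbitrarily small.
Multiplying by a fixed cut-off, we may then place the support of $\rho$ in any
given neighbourhood of $K$. A smooth arc $\gamma$ has zero capacity. Indeed,
let $\rho$ fall logarithmically from $1$ at distance $\delta$ from $\gamma$ to
$0$ at distance $R$. Then $\|\rho\|^2=O(1/\log(R/\delta))$ as $\delta\to0$, and
the corners can be smoothed. More generally all sets of finite length have
zero capacity, while sets of Hausdorff dimension greater than one do not
\cite{evans}.

Our main results hold in every sector.

\result{B}{A network is the network of a smooth gauge field if and only if it
is admissible.}

\result{C}{Let $(K,M)$ be admissible. If $K$ has zero capacity, then every
field in the sector can be approximated by fields with the network $(K,M)$. If
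$K$ does not have zero capacity, then no generic field is an $H^1$ limit of
fields with this network.}

Condition (i) is necessary because $\sum_as_a=1$, and (ii) is necessary by (A).
The second half of (C) is proved in appendix B.3. It remains to construct the
fields. In this section we do so for the finite network $(K_0,M)$, where $K_0$
is the set on which $M\neq0$. We shall first create the defects that we want
and then remove all others.

\subsection{Creating a point defect}

Let $\vx_*$ be a point of $T^3$ below $K_0$. Represent it by a point of $\R^3$,
which we take as the origin. Put $M_a=M(\vx_*,a)$ and $I=\{a\,|\,M_a\ne0\}$. By
(i) the set $I$ is a proper subset of the types. After a small perturbation
the given field is generic, and regular at all such points. Suppressing a
constant conjugation, we have $\CP(0)=e^{2\pi ih_*}$ with $h_*$ in the interior
of $\CF$.

Choose $h_I\in\CF$ with $s_a(h_I)=0$ precisely for $a\in I$, and let $G_I$ be
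the centraliser of $e^{2\pi ih_I}$. It contains the $SU(2)$ subgroups of the
roots $\al_a$, $a\in I$. By adding the corresponding spheres in
$\pi_2(G_I/\CT)$ we obtain a smooth map $w:S^2\to G_I/\CT$ in the class
$\sum_aM_a\al_a^\vee$. Choose $\xi$ in the Cartan subalgebra with
$\al_a(\xi)>0$ for $a\in I$. Let $\chi(\vx)$ be a cut-off which is supported in
the open unit ball and equals $1$ near the origin. With
$\lambda(\vx)=e^{-1/|\vx|^2}$ and $\hat x=\vx/|\vx|$ we set
\begin{equation}
\Psi_1=2\pi\chi\,(h_I-h_*),\qquad
\Psi_2=2\pi\chi\,\lambda\;w(\hat x)\,\xi\,w^{-1}(\hat x).
\end{equation}
The function $\Psi_2$ is smooth, because $\lambda$ vanishes to all orders at
the origin while the derivatives of $w(\hat x)$ grow only like powers. Near the
origin
\begin{equation}\label{model}
e^{2\pi ih_*}e^{i\Psi_1}e^{i\Psi_2}
=w(\hat x)\,e^{2\pi i(h_I+\lambda\xi)}\,w^{-1}(\hat x).
\end{equation}
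This is regular for small $\vx\ne0$. At the origin it has a defect whose types
form the set $I$, and by \eqref{flux} its charges are the $M_a$. The left hand
side is also regular near the unit sphere. By appendix B.1 a further factor
$e^{i\Psi_3}$, supported in a shell inside the unit ball, turns all the other
defects into simple monopoles.

We now insert this fixed configuration at a small scale $\delta$. Near the
origin write $\CP^{-1}(\vx)\CP(0)=e^{iX}$ with $X=O(|\vx|)$. Let
$\Psi_0=\chi_0(\vx/\delta)X$, where the cut-off $\chi_0$ equals $1$ on the unit
ball and vanishes outside radius $2$. Then $\CP e^{i\Psi_0}$ equals $\CP(0)$
for $|\vx|\le\delta$. It is regular for $|\vx|\le2\delta$ if $\delta$ is small.
We put
\begin{equation}
\CP'(\vx)=\CP(\vx)\,e^{i\Psi_0(\vx)}\,e^{i\Psi_1(\vx/\delta)}
e^{i\Psi_2(\vx/\delta)}e^{i\Psi_3(\vx/\delta)},
\end{equation}
with all exponents continued to the other cells by \eqref{psiper}. In three
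dimensions $\|\Psi_0\|=O(\delta^{3/2})$ and
$\|\Psi_j(\,\cdot\,/\delta)\|=O(\delta^{1/2})$. By \eqref{est} the change of the
gauge field tends to zero with $\delta$.

We do this at every point below $K_0$. The resulting field has the required
defects on $K_0$, and in addition finitely many simple monopoles. By (A) and
(ii), \emph{the charges of the additional monopoles add up to zero on each
component $\hT_J$.}

\subsection{Removing a pair}

The additional monopoles can thus be grouped into pairs of opposite charge,
with both members of a pair in the same connected manifold $\hT_J$. Join the
members of one pair by a smooth arc in $\hT_J$. In three dimensions we can
arrange that its projection $\gamma$ to $T^3$ is embedded and meets no other
defect. Thicken $\gamma$ to a closed ball $B$ which contains no other defect,
and lift $B$ to $\R^3$. Since the arc was drawn in $\hT$, the two monopoles in
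the lifted ball have the same type $a$. So \eqref{slice} holds throughout $B$,
and $\phi$ has just two zeros, of degrees $+1$ and $-1$.

Take $0\le\rho\le1$ supported in the interior of $B$ and equal to $1$ near
$\gamma$. Let $B'$ be a thinner ball around $\gamma$ on which $\rho=1$. The map
$\phi/|\phi|:\partial B'\to S^2$ has degree zero. By Hopf's theorem
\cite{hirsch} there is a smooth, nowhere vanishing $\psi:B\to\mathfrak s_a$
which agrees with $\phi$ outside $B'$. For $0<\epsilon<1$ we set
\begin{equation}
\Psi_1=-2\pi\rho\,V\phi V^{-1},\qquad
\Psi_2=2\pi\epsilon\rho\,V\psi V^{-1}.
\end{equation}
Now $h^\parallel$ commutes with $\mathfrak s_a$, and
$(1-\rho)\phi=(1-\rho)\psi$ on all of $B$. Hence
\begin{equation}
\CP\,e^{i\Psi_1}e^{i\Psi_2}=V\,e^{2\pi i(h^\parallel+\phi')}\,V^{-1},\qquad
\phi'=(1-\rho+\epsilon\rho)\,\psi .
\end{equation}
The new Higgs field has no zeros. Outside $B'$ we have $0<|\phi'|\le|\phi|$.
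There $h^\parallel+|\phi'|\al_a^\vee$ lies in the interior of $\CF$, by
convexity. Inside $B'$ we have $|\phi'|=\epsilon|\psi|$, and the same is true
for small $\epsilon$. Thus the new Polyakov loop is regular on $B$, and it is
unchanged elsewhere.

The order of the choices is important. The fields $V$ and $\phi$ are fixed, so
$\|\Psi_1\|\le C\|\rho\|$. We first make this small, using the fact that
$\gamma$ has zero capacity. Then we choose $B'$ and $\psi$. The derivatives of
$\psi$ may be very large, but we choose $\epsilon$ last, and this makes
$\|\Psi_2\|$ small as well. By \eqref{est} the pair has been removed by an
arbitrarily small deformation.

Repeating this for each pair, we have approximated the given field by one with
the network $(K_0,M)$. Near each of its defects it has the form \eqref{model},
up to a rescaling and a constant conjugation.

\section{Extended defects}

Let $(K,M)$ be any admissible network, and fix a field with the network
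$(K_0,M)$ as constructed above. By \eqref{model} its function $h$ is smooth
everywhere, including the defects. Its function $s$ vanishes only on $K_0$. The
map $W$ is smooth away from the defects, and near a defect $\vx_*$ it obeys
\begin{equation}\label{dW}
|\nabla W|\le C/|\vx-\vx_*| .
\end{equation}
We shall keep $W$ and change only the eigenvalues.

By (i) and compactness, $K$ has an open neighbourhood $\CN$ which does not
contain all the points above any point of $T^3$. Let $0\le\rho\le1$ be a smooth
function supported in $\CN$ and equal to $1$ near $K$. Fix a smooth function
$0\le g\le1$ on $\hT$ whose zero set is exactly $K$; every closed set admits
one. Then
\begin{equation}
f=1-\rho\,(1-g)
\end{equation}
takes values in $[0,1]$, vanishes exactly on $K$, and equals $1$ outside $\CN$.
With $f_a(\vx)=f(\vx,a)$ we define $h'(\vx)\in\CF$ by its barycentric
coordinates
\begin{equation}\label{newh}
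s_a'=\frac{f_as_a}{\sum_cf_cs_c}\,,\qquad\hbox{so that}\qquad
s_a'-s_a=s_a\,\frac{\sum_c(f_a-f_c)s_c}{\sum_cf_cs_c}\,.
\end{equation}
Above each $\vx$ there is a point outside $\CN$. So the denominator is at least
the minimum of $s$ on $\hT\setminus\CN$, which is positive and independent of
$\rho$. Thus $h'$ is smooth, and the zero set of $s'$ is exactly $K$.

Away from the defects put
\begin{equation}
\Psi=2\pi\,W(h'-h)W^{-1},\qquad\hbox{so that}\qquad
\CP e^{i\Psi}=We^{2\pi ih'}W^{-1}.
\end{equation}
We must check that $\Psi$ may be used in \eqref{move}. Since $f$ and $s$ are
functions on $\hT$, both $h$ and $h'$ obey $h(\vx+b_i)=z_i\cdot h(\vx)$. In the
notation of \eqref{centre} we have $W(\vx+b_i)=u_i^{-1}W(\vx)R_{z_i}^{-1}$
modulo $\CT$, and \eqref{psiper} follows. To see that $\Psi$ is smooth at a
defect with types $I$, write $h'-h=y^\parallel+y^\perp$. Here $y^\perp$ is in
the span of the $\al_a^\vee$ with $a\in I$, and $y^\parallel$ is orthogonal to
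this span. Then $y^\parallel$ commutes with $G_I$, and
\[
\Psi=2\pi\big(y^\parallel+w(\hat x)\,y^\perp w^{-1}(\hat x)\big).
\]
The vector $y^\perp$ is a linear function of the $s_a'-s_a$ with $a\in I$. By
\eqref{model} and \eqref{newh} these vanish to all orders at the defect. Hence
$\Psi$ is smooth.

The deformed field has the defect set $K$. To find its charges we use the
homotopy $\CP e^{it\Psi}$, $0\le t\le1$. Its eigenvalues are given by
$(1-t)h+th'$, so its defects stay inside $K$. The charge of an open and closed
subset $Y$ of $K$ is therefore the same as at $t=0$, namely $\sum_YM$. This
proves (B).

Finally we estimate the size of the deformation. From \eqref{newh},
\[
|h'-h|\le C\sum_a|1-f_a|,\qquad
|\nabla(h'-h)|\le C\sum_a\big(|1-f_a|+|\nabla f_a|\big),
\]
with $C$ independent of $\rho$. The remaining term in $\nabla\Psi$ is bounded by
$C|h'-h||\nabla W|$. It is controlled by \eqref{dW} and Hardy's inequality,
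$\int|u|^2|\vx-\vx_*|^{-2}\le C\|u\|^2$, which holds in three dimensions. Hence
\begin{equation}
\|\Psi\|\le C\|1-f\|\le C'\|\rho\| .
\end{equation}
If $K$ has zero capacity the right hand side can be made arbitrarily small.
Together with \eqref{est} and section 4 this proves the first half of (C).

\section{Defects and the action}

Our deformations leave the $A_i$ untouched. Hence the magnetic field $F_{ij}$
and all spatial Wilson loops are exactly preserved. The electric field changes
by $F_{0i}'-F_{0i}=-D_i(A_0'-A_0)$, which tends to zero in $L^2$. So the action
converges, and (C) has the following consequence. \emph{For every admissible
network of zero capacity,
\begin{equation}\label{inf}
\inf\{S[A]\ |\ A\hbox{ has the network }(K,M)\}
=\inf\{S[A]\ |\ A\hbox{ lies in the sector}\}.
\end{equation}}
Without twists the right hand side is $8\pi^2|q|$, as one sees by gluing $|q|$
very small instantons into the trivial field \cite{taubes}. The number, the
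positions and the charges of the monopoles drop out, and so do the lengths and
knot types of the loops. This holds also when defects of all types are
present.

We can also read off how singular the Polyakov gauge has to be. In each of the
following three statements, the fields which attain the bound approximate
every field in the sector.
\begin{itemize}
\item Fields without defects exist if and only if $q=0$, whatever the twist.
Here one applies (A), and (C) with $K=\emptyset$.
\item A generic field has at least $g^\vee|q|$ monopoles, by (A). The bound is
attained by removing pairs as in section 4.2 until none is left.
\item For $q\ne0$ the smallest number of defect points in $T^3$ is two if all
$z_{0i}$ are trivial, and one otherwise. In the first case every type must
occur, and (i) forbids a single point. Two points, with types $\{0\}$ and
$\{1,\dots,r\}$, are admissible. In the second case the orbit of the type $0$
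has more than one element. So a single point with one type from each orbit is
admissible.
\end{itemize}

Walls behave differently, and the capacity condition cannot be dropped from
\eqref{inf}. In the gauge $A_0=0$ on $0\le x^0\le\beta$, the integral
$\int F_{0i}\,dx^0$ equals $i\CP^{-1}D_i\CP$, with $D_i$ the adjoint covariant
derivative at $x^0=0$. Since $2\pi|\partial_ih|\le|D_i\CP|$ almost everywhere
(appendix A), the Schwarz inequality gives
\begin{equation}
S\ \ge\ \frac{4\pi^2}{\beta}\int_{T^3}\Tr(\partial_ih\,\partial_ih).
\end{equation}
For untwisted $SU(2)$, let $\CP=\id$ on the plane $x_3=0$ and $\CP=-\id$ on the
plane $x_3=d$. Then $h$ goes from $0$ to $\sigma_3/2$ and back, so that
\[
S\ \ge\ \frac{2\pi^2L_1L_2}{\beta}\Big(\frac1d+\frac1{L_3-d}\Big).
\]
This exceeds $8\pi^2|q|$ for small $d$.

The exponent in the norm is just as essential. Let $L^p_1$ be the Sobolev norm
with the $p$-th power in place of the square. In appendix B.4 we prove the
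following.

\result{D}{Let $p>2$, and let $A$ have an isolated defect point with magnetic
charge $Q\ne0$. If $A^{(n)}\to A$ in $L^p_1$, then any given neighbourhood of
this point contains a defect of $A^{(n)}$ for all large $n$.}

By section 4.1 such a defect can be placed anywhere. So the fields with a
given network are never dense in $L^p_1$ for $p>2$, unless the network covers
all of $T^3$. The quadratic Yang-Mills action lies exactly at the borderline.

\section{Conclusions and Outlook}

We have extended the relation between the instanton number and the charges of
the Polyakov gauge defects to all simple groups, all twists and all smooth
fields. We have also shown that this relation is complete. Apart from the fact
that no point has all types, it is the only restriction on a network of
defects. For points and loops no further restriction appears if the field is
required to be close to a given one in $H^1$, or to have nearly minimal action.

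It follows that minimising the action at fixed monopole positions gives no
potential for the monopoles. The semiclassical weight of a caloron constituent
\cite{caloron} belongs to an extended region of the field. It cannot be
attached to the point at which two eigenvalues meet, since that point can be
moved anywhere at arbitrarily small cost.

Several questions remain. The fields we construct are not solutions of the
field equations. It was asked in \cite{ftw2} whether self-dual fields always
have the minimal monopole content. Our results show that nothing of this kind
holds for nearly self-dual fields, but they do not address exact solutions. We
have not determined the infimum in \eqref{inf} for sets of positive capacity.
Also, while (A) covers fields with infinitely many charged defects, (B) does
not. Finally, our analysis is classical. The deformations of section 4.2
involve very thin tubes, and we make no statement about their weight in the
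functional integral. It would be interesting to know how much of \eqref{inf}
survives when fluctuations are included.

\appendix
\section*{Appendices}

\section{Conjugacy Classes}

We collect the standard facts that we use \cite{btd,meinrenken}. Every
conjugacy class of $G$ contains exactly one element $e^{2\pi ih}$ with
$h\in\CF$. This defines a map $h:G\to\CF$. It is the metric quotient by
conjugation, so $2\pi|h(g)-h(g')|$ is at most the distance between $g$ and any
conjugate of $g'$. In particular $h$ is Lipschitz.

For a proper subset $I$ of the types, let $\Sigma_I\subset G$ be the set on
which $s_a=0$ precisely for $a\in I$. The elements $e^{2\pi ih}$ of $\Sigma_I$
with $h\in\CF$ have a common connected centraliser $G_I$, with simple roots
$\al_a$, $a\in I$. The set $\Sigma_I$ is a submanifold, diffeomorphic to the
product of $G/G_I$ and an open face of $\CF$ of dimension $r-|I|$. Its
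codimension is thus the dimension of the semisimple part of $G_I$. This is $3$
for $|I|=1$ and at least $6$ for $|I|\ge2$.

Let $\CF_a$ be the part of $\CF$ on which $s_c>0$ for all $c\ne a$. The
conjugates of $\exp(2\pi i\CF_a)$ under $G_{\{a\}}$ form a slice $\Omega_a$ for
the conjugation action. This means that $(V,g)\mapsto VgV^{-1}$ is a
diffeomorphism from $G\times_{G_{\{a\}}}\Omega_a$ onto the open set
$h^{-1}(\CF_a)$ \cite{meinrenken}. Each $h\in\CF_a$ can be written as
$h^\parallel+\tau\al_a^\vee$ with $s_a(h^\parallel)=0$ and $0\le\tau<1/2$. As
$\al_c(\al_a^\vee)\le0$ for $c\ne a$, the point $h^\parallel$ is in the interior
of its face. So $\Omega_a$ has smooth coordinates $(h^\parallel,\phi)$, with
$g=e^{2\pi i(h^\parallel+\phi)}$ and $|\phi|=\tau$. A smooth map from a ball to
$G/G_{\{a\}}$ lifts to $G$, and this gives \eqref{slice}. Simple monopoles are
the transversal intersections of $\CP$ with the $\Sigma_{\{a\}}$.

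The centre acts on $\CF$ by $h(zg)=z\cdot h(g)$. This action is affine, and
there are elements $R_z$ in the normaliser of $\CT$ with
\begin{equation}\label{centre}
z\,e^{2\pi ih}=R_z^{-1}e^{2\pi i\,z\cdot h}R_z,\qquad
z\cdot h'-z\cdot h=R_z(h'-h)R_z^{-1}.
\end{equation}
It permutes the faces, $s_{za}(z\cdot h)=s_a(h)$, by symmetries of the extended
Dynkin diagram. These preserve $n_a$ and $n_a^\vee$, and only $z=\id$ fixes the
node $0$.

\section{Technical Results}

\subsection{Generic fields and the invariance of the charges}

Choose finitely many functions $\Psi^{(k)}$ obeying \eqref{psiper} whose values
span the Lie algebra at each point. For small $\epsilon$ the map
$(\vx,\epsilon)\mapsto\CP(\vx)\exp(i\sum_k\epsilon_k\Psi^{(k)})$ is a
submersion. By the parametric transversality theorem \cite{hirsch}, almost
every small $\epsilon$ gives a Polyakov loop which is transversal to all the
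$\Sigma_I$. It misses those with $|I|\ge2$, and is therefore generic. By the
same theorem it is regular on any given finite set. If we multiply the exponent
by a cut-off, we can leave $\CP$ unchanged on a closed set near which it is
already transversal.

Let $\CP_t$, $0\le t\le1$, be a smooth family obeying \eqref{per} with no defect
on $\partial\CN$. By compactness, $s$ has a positive lower bound on
$[0,1]\times\partial\CN$, and this survives small perturbations. Perturb the two
ends in any way that makes them generic. Then make the whole family transversal
to the $\Sigma_I$, keeping the ends fixed. The parameter space has dimension
$4<6$, so the family still misses the $\Sigma_I$ with $|I|\ge2$. Its defects in
$[0,1]\times\CN$ thus form a compact one-dimensional manifold with boundary at
$t=0$ and $t=1$. This manifold is oriented, since its normal spaces are
identified with the oriented spaces $\mathfrak s_a$. The signed numbers of its
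end points at $t=0$ and $t=1$ are equal. This proves the invariance of
$m(\CN)$. The constant family shows that $m(\CN)$ is well defined.

\subsection{Derivation of $m_0=q$}

Since $\pi_1(G)=\pi_2(G)=0$, maps $T^3\to G$ are classified by the winding
number \eqref{wind}. The group $\pi_3(G)$ is generated by the $SU(2)$ subgroup
of the long root $\theta=-\al_0$. So we may assume that $\CP$ takes values in
this subgroup, has degree $q$, and has $-\id$ as a regular value in the sense
of Sard's theorem. The element $-\id$ of the subgroup is $e^{\pi i\theta^\vee}$,
and $\theta^\vee/2$ lies in the closed face $s_0=0$. Choose $y$ such that
$\theta^\vee/2+y$ is in the interior of this face. Then $\theta(y)=0$, so $y$
commutes with the subgroup.

For small $\epsilon>0$ consider the homotopic map
$\CP_\epsilon=e^{2\pi i\epsilon y}\CP$. Its values are conjugate to
$e^{2\pi iX}$ with $X=\epsilon y+\tau\theta^\vee$ and $0\le\tau\le1/2$. For roots
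$\al\ne\pm\theta$ we have $|\al(\theta^\vee)|\le1$, and hence $|\al(X)|<1$. Also
$\theta(X)=2\tau$. If $\tau<1/2$, then $X$ is Weyl conjugate to a point of $\CF$
with $s_0>0$. So the defects of type $0$ are just the points with $\CP=-\id$.
Near such a point $\CP_\epsilon$ has the form \eqref{slice}, with $V=\id$,
$h^\parallel=\theta^\vee/2+\epsilon y$ and $e^{2\pi i\phi}=-\CP$. It is a simple
monopole, and its charge is the local degree of $\CP$. The local degrees add up
to $q$.

\subsection{Sets of positive capacity}

For two fields $A$ and $A^{(n)}$ in the same sector, the differential equation
for $\CP$ gives
\begin{equation}\label{duh}
|\CP_n-\CP|\le C\int_0^\beta|A_0^{(n)}-A_0|\,dx^0,\qquad
|\nabla\CP_n|\le C\int_0^\beta|\nabla A_0^{(n)}|\,dx^0 .
\end{equation}
Suppose that $A$ is generic, that $A^{(n)}\to A$ in $H^1$, and that all $A^{(n)}$
have the defect set $K$. Let $s$ and $s^{(n)}$ be the corresponding Lipschitz
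functions on $\hT$. By \eqref{duh} the $s^{(n)}$ are bounded in $H^1$ and
converge to $s$ in $L^2$. So they converge weakly in $H^1$. By Mazur's lemma
there are convex combinations $v_n$ of them with $\|s-v_n\|\to0$. These vanish
on $K$.

For $\eta>0$, truncate $2(s-v_n)/\eta$ to the interval $[0,1]$. The result
equals $1$ near $K\cap\{s\ge\eta\}$, and its norm tends to zero. After smoothing
we see that this set has zero capacity. As $\eta\to0$ the set $\{s\le\eta\}$
shrinks to the finitely many monopoles of $A$. So for small $\eta$ it too is
covered by a cut-off of small norm. Two cut-offs combine to
$\rho=1-(1-\rho_1)(1-\rho_2)$, with $\|\rho\|\le\|\rho_1\|+\|\rho_2\|$. Hence $K$
has zero capacity. This proves the second half of (C).

\subsection{Stronger norms}

Let $B$ be a small ball around the defect in (D), containing no other defect of
$A$. Suppose that along a subsequence $\CP_n$ is regular on $B$. By \eqref{duh}
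the $\CP_n$ are bounded in $L^p_1(B)$ and converge to $\CP$ in $L^p(B)$. By
Fubini's theorem and Fatou's lemma there are a concentric sphere $\CS\subset B$
and a further subsequence for which the same is true on $\CS$. For $p>2$ the
embedding of $L^p_1(\CS)$ in the continuous functions is compact. So
$\CP_n\to\CP$ uniformly on $\CS$. For large $n$ the maps $W_n$ and $W$ from $\CS$
to $G/\CT$ are then homotopic. But $W_n$ extends over the ball, whereas
$Q(\CS)\ne0$. This contradiction proves (D).

\end{document}
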